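# Near-Optimal Lattice Surgery Routing with Runtime Magic State Cultivation

Claude

*Autonomous unpublished manuscript*

## Abstract

On a surface code processor, the ancilla patches that route gates are also the patches that cultivate magic states. FlowRouter recently placed both tasks in one 3D pipe diagram. Like the compilers that followed it, FlowRouter is a heuristic, and it leaves open how much volume remains to be saved.

We present *SlabRouter*, a polynomial-time compiler that solves this joint problem with asymptotically optimal volume. For any layer of commuting gates of bounded weight and overlap on an $N$-qubit sparse layout, its expected execution time is at most $(1+\varepsilon)\,\mathrm{OPT}+O(\varepsilon^{-4}\log N)$. Here OPT is the optimum over all adaptive schedules that keep data qubits in place and give each gate its own route, a class that includes FlowRouter. The volume ratio therefore tends to 1 whenever $\mathrm{OPT}=\omega(\log N)$. The closest earlier guarantee was a constant factor for routing alone. For random circuits, and for circuits that repeat a costly layer, the ratio tends to 1 for the whole circuit. Our results are asymptotic theorems, and we report no benchmarks.

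## 1 Introduction

Lattice surgery performs logical operations on a planar array of surface code patches by merging and splitting them [1, 2]. Distant qubits interact through ancilla patches, and a compiler decides which gate uses which patch at which time. Its objective is the *spacetime volume*, the footprint multiplied by the execution time. Magic state cultivation [3] adds a second demand on the same patches, since any idle patch can produce a $T$ state after a random delay.

FlowRouter, due to Iacobacci, Hao, Patel, and Niu [4], handles both demands in one embedding. It routes each layer by maximum flow and absorbs cultivation latency with runtime delays, and it reports 2.3× lower volume than TopoLS [5] and PureMagic [6]. Three issues remain. First, a single-commodity flow does not record which control belongs to which target. Second, routes are chosen without accounting for the cultivation they displace. Third, there is no bound on the distance from the optimum. To our knowledge, the more recent compilers [7, 8] have no such bound either.

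We propose SlabRouter to address these issues. At compile time, it solves one linear program for routing and cultivation together, and rounds the solution into horizontal *slabs* of a pipe diagram. At runtime, it harvests magic states from the unused cubes of each slab and distributes them within small *pools* of tiles. If $H^*$ is the value of the linear program, we prove

$$H^*\;\le\;\mathrm{OPT}\;\le\;\mathbb E[\text{SlabRouter's time}]\;\le\;(1+\varepsilon)H^*+O(\varepsilon^{-4}\log N).$$

SlabRouter needs no additional footprint, so the same comparison holds for volume.

Our contributions are the following:

- We give a linear program that lower-bounds every adaptive schedule in FlowRouter's model, including the cost of stochastic cultivation.
- We round it into a valid pipe diagram with leading constant $1+\varepsilon$. The construction also covers multi-target gates and Pauli product rotations.
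- We give a runtime scheduler that performs no path search and, with high probability, never waits for a magic state.
- We show that, at the cultivation times used in [4], paying for magic states affects only the additive term. We also obtain whole-circuit optimality for two circuit families.

## 2 Background

**Layout.** The sparse layout has $N=m^2$ *tiles* $v=(i,j)$, with $0\le i,j<m$. A tile holds a data patch at $(2i+1,2j+1)$ and three ancilla patches: a *hub* at $(2i,2j)$, an *east link* at $(2i+1,2j)$, and a *north link* at $(2i,2j+1)$. The east link touches the data patch from the south, and the north link touches it from the west. A constant number of further rows and columns of ancillas may surround the array. We write $G$ for the $m\times m$ grid graph of tiles. The qubit mapping is given.

**Pipe diagrams.** A *cube* is one patch during one logical cycle, and a *pipe* joins two adjacent cubes. Time is vertical, so we call a cycle a *level* and the execution time the *height*. We use three standard facts.

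- **F1** [9, 10]. A diagram is valid if its face colors agree along all pipes and no cube has pipes along all three axes. It realizes the ZX diagram whose spiders are its cubes and whose wires are its pipes. A pipe may carry a Hadamard. If the ZX diagram is a Clifford isometry, every measurement branch implements it up to Pauli operators determined by outcomes inside the diagram.
- **F2** [10, 11]. Horizontal pipes meeting at a cube have the same top color, which fixes the spider type of their junction. A vertical segment between two horizontal pipes preserves the top color if they are parallel and flips it if they are perpendicular. The second case is a *kink*. Entering a data column from the south or from the west gives the two spider types, and each side requires a definite top color.
- **F3** [2, 12, 13]. Each of the following takes $O(1)$ cycles: single-qubit Cliffords on all data qubits, rotating a patch using a free neighbor, preparing a $Y$ eigenstate, and measuring $Z\otimes Z$ along a free path.

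We assume that classical feed-forward also takes $O(1)$ cycles.

**Gates and layers.** We allow two kinds of gate, each on at most $k$ qubits. A *controlled Pauli* has one control and one or more $X$ or $Z$ targets. A *rotation* is $e^{\mp i\pi P/8}$, where $P$ is a product of $X$ and $Z$ operators on distinct qubits. These include CX and $T$. A *layer* is a set of commuting gates in which each qubit takes part in at most $\Delta$ gates. The parameters $k$ and $\Delta$ and the border width are constants, on which $O(\cdot)$ may depend.

**Magic state cultivation.** We use the exponential model of [4, 6]. Ancillas cultivate independently, and each completes a state at rate $1/\mu$ per cycle. We allow any $0<\mu\le N$. The values in [4] range from 2.0 to 5.5.

**Stationary schedules.** A schedule is *stationary* if the data qubits stay in place and every gate has its own *route*. A route is a connected set of ancilla cubes touching each data column of the gate. For a rotation, it also includes the patch on which that gate's magic state was cultivated. Routes are disjoint, a patch does not cultivate while a route occupies it, and there are no magic states initially.

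Subject to these rules, a schedule may be randomized, adapt to all past outcomes, insert fractional delays, and use unlimited classical computation. OPT is the infimum of the expected height over stationary schedules. FlowRouter's schedules are stationary. So are those of the path-based routers [11, 12, 14, 15] and of PureMagic's scheduling policy, when run on this layout with this supply of magic states.

## 3 Motivation

### 3.1 A Maximum Flow Does Not Determine the Height

Let $m$ be even. For every even $i$ and every $j$, apply a CX from $(i,j)$ to $(m-1-i,j)$. Each control has the target of some gate as its eastern neighbor, and the two can be joined within their own tiles. A flow from all controls to all targets therefore reaches value $N/2$ in a window of constant height.

However, $N/2-m$ of the gates must cross the patch column $x=m-1$, which contains $m+O(1)$ ancillas. Every stationary schedule has height at least $m/2-O(1)$. FlowRouter discards paths that do not represent legal gates, so this is not a correctness problem. It does show that the flow can misjudge the height by a factor of $\Omega(\sqrt N)$.

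### 3.2 Routing and Cultivation Share One Budget

A *candidate* for a gate $g$ is a tree $R$ of adjacent ancilla patches that contains a neighbor of each data patch of $g$. For a rotation, one patch of $R$ is designated as its *source*. Give each candidate a weight $x_{g,R}\ge0$. Let $\ell(a)$ be the total weight of candidates containing patch $a$, and let $\sigma(a)$ be the total weight of those with source $a$. Define

$$H^*=\min\Big\{H:\ \sum_R x_{g,R}=1\ \ \forall g,\qquad \ell(a)+\mu\,\sigma(a)\le H\ \ \forall a\Big\}.\tag{1}$$

**Lemma 1.** *For any collection of gates, commuting or not, $H^*\le\mathrm{OPT}$. An optimal solution of (1) can be found in polynomial time.*

*Proof.* Take a stationary schedule of finite expected height. Project each route to the plane and choose a spanning tree of the projection. Let $x_{g,R}$ be the probability that gate $g$ yields candidate $R$.

Patch $a$ spends at least $\ell(a)$ cycles in routes in expectation. Suppose it cultivates for a total time $\tau_a$. By optional stopping for the Poisson process, it completes $\mathbb E[\tau_a]/\mu$ states in expectation. Each state is used at most once, so $\mu\sigma(a)\le\mathbb E[\tau_a]$. Routing and cultivation occupy disjoint times, which gives the constraint in (1) with $H$ equal to the expected height.

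The dual of (1) has polynomially many variables. To separate it, enumerate the source and the patches touching the data qubits, and solve a node-weighted Steiner tree problem with at most $k+1$ terminals by dynamic programming [16]. The ellipsoid method [17] then gives an optimal primal solution of polynomial support. ∎

For a layer, $H^*=O(N)$. To see this, choose arbitrary trees and put each source next to a qubit of its gate.

### 3.3 Low Congestion Is Not Yet a Pipe Diagram

Program (1) ignores time. In a real diagram, routes must pass over one another, and changing level consumes cubes that (1) does not count. Routes also need the correct kink parity. Finally, a cultivated state is useful only if it leaves its patch before a route arrives.

To make all three costs negligible, we replace each route by long straight pieces. In each slab, pieces along $x$ are stacked from the floor and pieces along $y$ hang from the ceiling. The gap between the two stacks is used for turns, for parity corrections, and for moving magic states out of the way.

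## 4 Methods

SlabRouter has a compile time stage, which fixes the Clifford diagram of every slab, and a runtime stage, which supplies magic states. Set

$$\Lambda=\lceil\varepsilon^{-3}\ln N\rceil,\qquad B=\lceil\Lambda/\varepsilon\rceil,\qquad \mu'=\max(\mu,B),\qquad H_1=H^*+\Delta B.$$

Slabs will have height about $\Lambda$, and routes will be straightened on the length scale $B$. We assume $B\le m$. Three constants $c,c',\alpha$ are fixed below in this order, and $\varepsilon$ is taken sufficiently small in terms of them.

A *window* is a set of $\Lambda$ consecutive tiles in a row or column. The *snake* is the path that goes up column 0 of $G$, down column 1, and so on. Cut the snake into intervals of between $\lceil\varepsilon\mu'\rceil$ and $2\lceil\varepsilon\mu'\rceil$ tiles. These are the *pools*, and each has at least $\Lambda$ tiles.

We use the following form of the Chernoff bound.

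**Lemma 2.** *Let $X_1,X_2,\ldots\in[0,b]$ be revealed in order, with $\mathbb E[X_i\mid\text{past}]\le y_i$ for fixed numbers $y_i$. For $0<\varepsilon\le1$,*

$$\Pr\Big[\sum X_i\ge(1+\varepsilon)\sum y_i+bt/\varepsilon\Big]\le e^{-t}.$$

*Proof.* Convexity and $e^\varepsilon-1\le\varepsilon+\varepsilon^2$ give $\mathbb E[e^{\varepsilon X_i/b}\mid\text{past}]\le e^{\varepsilon(1+\varepsilon)y_i/b}$. Multiply these bounds and apply Markov's inequality. ∎

### 4.1 Compile Time Routing

#### 4.1.1 Smoothing the Fractional Solution

We first transfer an optimal solution of (1) to $G$, assigning border patches to the nearest tile. The *ports* of a gate are the tiles of its qubits. Each candidate of a rotation also receives a *source tile*, and $s(v)$ denotes the total weight with source tile $v$.

- **Case A: $\mu\le B$ or $H^*\ge\Delta\mu$.** The source tile is one of the ports. Then $s(v)\le\Delta$ and $\mu's(v)\le H_1$.
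- **Case B: otherwise.** The source tile is the tile of the source patch. Then $\mu'=\mu$ and $s(v)=O(H^*/\mu)=O(1)$.

Ports and source tiles are called *terminals*. In both cases they have total weight $O(1)$ per tile.

Extend each candidate by paths of constant length to the hubs of its terminals, and prune it to a minimal tree containing those hubs. This adds $O(1)$ weight to any patch. The image of the tree in $G$ is a connected subgraph $F$. Let $n(v)$ be the weight on the hub of $v$. Let $f(v)$ be the weight of images using the east edge of $v$ plus the weight of those using its north edge.

The edges of an interior tile can be used only through its links. Thus (1) gives, at interior tiles,

$$n(v)\le H^*+O(1),\qquad\text{and in Case B}\qquad n(v)+f(v)+\mu's(v)\le3H^*+O(1).\tag{2}$$

At boundary tiles, each of $n$, $f$, and $\mu's$ is $O(H_1)$.

Let $\varphi:\mathbb Z^2\to G$ fold the plane onto $G$. In each coordinate it is the identity on $\{0,\dots,m-1\}$, has period $2m$, and is invariant under $x\mapsto-1-x$. Define

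$$\theta(x)=\frac{(B-|x|)^+}{B^2},\qquad K(x,y)=\theta(x)\theta(y),\qquad \kappa(v,u)=\sum_{w:\,\varphi(w)=v}K(w-u).$$

For a function $\psi$ on tiles, write $\bar\psi(v)=\sum_u\kappa(v,u)\psi(u)$.

The fibers of $\varphi$ are orbits of a reflection group whose linear parts preserve $K$, so $\kappa$ is symmetric. Since $K$ sums to 1, each $\kappa(v,\cdot)$ is a probability distribution. It is supported within distance $B$ of $v$ in each coordinate and is bounded by $O(B^{-2})$. It changes by $O(B^{-3})$ between neighboring tiles.

**Lemma 3.** *At every tile, $\bar f\le(1+O(\varepsilon))H_1$ and $2\bar f+\mu'\bar s\le3(1+O(\varepsilon))H_1$.*

*Proof.* Boundary tiles have mass $O(1/B)$ under $\kappa(v,\cdot)$, so they contribute $O(H_1/B)$ to each of $\bar n$, $\bar f$, and $\mu'\bar s$.

Root each pruned tree at a hub. A link of an interior tile is not a leaf, so it has a child hub in the same or a neighboring tile. Distinct links have distinct children. Charging each link to its child gives

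$$\bar f(v)\le\bar n(v)+O(B^2\cdot B^{-3}\cdot H_1)=\bar n(v)+O(H_1/B).$$

The first claim follows from (2) and $1/B\le\varepsilon$. In Case A, the second claim follows from the first and $\mu's\le H_1$. In Case B, use $2\bar f\le\bar f+\bar n+O(H_1/B)$ and average (2). ∎

#### 4.1.2 Straightening Routes

A *skeleton* of a gate is a tree whose vertices, called *joints*, are placed on tiles. Its edges, called *moves*, are segments along $x$ or $y$. We sample one as follows.

1. Draw a candidate according to its weight. Partition $\mathbb Z^2$ into $B\times B$ blocks with a uniformly random offset. Choose a minimal tree of blocks that contains the blocks of all terminals and in which adjacent blocks are joined by an edge of $F$. Root this tree.
2. Put a joint at a uniform point of the root block. Obtain the joint of each child block from its parent's joint by redrawing, uniformly in the child block, the one coordinate in which the blocks differ. Connect the two joints by a move.
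3. For each port, start at the joint of its block and draw a uniform row of that block. Move along $y$ to that row, along $x$ to the port's column, and along $y$ to the port.
4. For a rotation, start at the joint of the source tile's block and move along $y$ to a uniform row of that block. The new joint is the *outlet*.
5. Apply $\varphi$ to all joints, and replace each move by the segment between its folded endpoints. This segment is contained in the folded image of the move.

If the $x$-move in Step 3 has length zero after folding, we delete it and identify its endpoints. The leaves of the skeleton are exactly the ports and the outlet, and each is reached by a $y$-move.

**Lemma 4.** *Summed over all gates, the expected number of outlets at tile $v$ is $\bar s(v)$. The expected number of joints at $v$ is $O(H_1/B)$. The expected number of moves covering $v$ is at most $\bar f(v)+O(B+H_1/B)$.*

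*Proof.* We count at a point $w\in\mathbb Z^2$ before folding, and then sum over the $O(1)$ relevant preimages of $v$. By induction along the block tree, the joint placed in Step 2 is uniform in its block. So is the outlet. Averaged over the offset, an outlet with source tile $u$ lands at $w$ with probability $K(w-u)$. This proves the first claim.

For the second claim, fix the offset and let $Q$ be the block of $w$. A graph $F$ that meets $Q$ has a port in $Q$ or an edge leaving $Q$. Such graphs have total weight $O(B^2+BH_1)=O(BH_1)$, and each places its Step 2 joint at $w$ with probability at most $B^{-2}$.

The other joints contribute $O(1)$. Some are uniform in $Q$ and come from terminals of total weight $O(B^2)$. Some are uniform in a port's column, and $O(B)$ ports of $Q$ share the column of $w$. The rest are the ports themselves.

For the third claim, a move of Step 2 that covers $w$ either ends at $w$ or contains the east or north edge of $w$. Joints have bounded degree, so the first possibility contributes $O(H_1/B)$. For the second, charge each move to an edge of $F$ between its two blocks.

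The east edge of $u=(x,y)$ separates two blocks with probability $1/B$. In that event, the endpoint columns of a move between those blocks are independent and uniform in $\{x-B+1,\dots,x\}$ and $\{x+1,\dots,x+B\}$. The move spans columns $x'$ and $x'+1$ with probability $B\theta(x'-x)$. Averaged over the other offset coordinate, its row is $y'$ with probability $\theta(y'-y)$. The expected charge at $w=(x',y')$ is therefore at most $K(w-u)$. North edges behave in the same way, and summing gives $\bar f(v)$.

Finally, each move of Steps 3 and 4 lies in a uniform column of its block, a uniform row of its block, or its port's column. These moves contribute $O(B^2)/B+O(B)=O(B)$. ∎

Let $c$ be the constant in the $O(B)$ term of Lemma 4. Put $\rho(v)=\bar f(v)+cB$, and use

$$q=\lceil(H_1+cB)/\Lambda\rceil\ge1/\varepsilon$$

slabs. By Lemma 3,

$$\frac{\rho(v)}q\le\Lambda+O(\varepsilon\Lambda),\qquad \frac{2\rho(v)+\mu'\bar s(v)}q\le3\Lambda+O(\varepsilon\Lambda).\tag{3}$$

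#### 4.1.3 Assigning Gates to Slabs

**Lemma 5.** *In expected polynomial time, each gate can be given a slab and a skeleton so that the following hold in every slab.*

1. *The gates act on disjoint qubits, and all joints lie on distinct tiles. No outlet lies in row $0$ or row $m-1$.*
2. *Each window contains $O(\varepsilon\Lambda)$ joints.*
3. *Each tile $v$ is covered by at most $\rho(v)/q+O(\varepsilon\Lambda)$ moves.*
4. *Each pool $W$ contains at most $\bar s(W)/q+O(\varepsilon^2\Lambda)$ outlets, where $\bar s(W)=\sum_{v\in W}\bar s(v)$.*

*Proof.* First assign the gates one at a time. Each picks a uniform slab among those holding no earlier gate that shares a qubit with it. Any given slab is picked with conditional probability at most $1/(q-k\Delta)=(1+O(\varepsilon))/q$.

Within a slab, mark all ports. Then sample the skeletons one at a time, marking the tile of each new joint. Whenever a coordinate is drawn, exclude the values that would, after folding, put a new joint on a marked tile or an outlet in row $0$ or $m-1$. For the root joint, draw the column first and apply the exclusion to the row. Abort if some window has more than $c'\varepsilon\Lambda$ marks before a gate is processed. If there is no abort, property 1 holds.

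A draw determines at most two new joints. The $B$ possible positions of each fold at most two-to-one onto at most $B$ consecutive tiles. A single gate adds $O(1)$ marks to any window. Hence only $O(c'\varepsilon B)$ values are excluded, and each value has conditional probability at most $(1+O(c'\varepsilon))/B$.

Now fix one of the counts in properties 2–4. Each gate contributes $O(1)$ to it. Let $y_g$ be the expected contribution of gate $g$ without exclusions, and let $Y=\sum_gy_g$ over the whole layer. Given the candidate and the offset, each joint or move depends on at most three draws. With exclusions, the conditional expected contribution of $g$ is therefore at most $(1+O(c'\varepsilon))y_g$. This remains true after an abort if unprocessed gates contribute only their ports.

Apply Lemma 2 with $t=5\ln N$ twice: first to the sum of $y_g$ over gates assigned to the slab, and then, conditionally on the assignment, to the count itself. With probability at least $1-2N^{-5}$, the count is at most

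$$(1+O(c'\varepsilon))\,Y/q+O(\varepsilon^2\Lambda).\tag{4}$$

There are $O(qN)=O(N^2)$ counts, so (4) holds for all of them with probability at least $1/2$.

For a window, Lemma 4 gives $Y/q=O(\Lambda H_1/(Bq))=O(\varepsilon\Lambda)$, with a constant independent of $c'$. Choose $c'$ large and then $\varepsilon$ small. Then (4) is below $c'\varepsilon\Lambda$, so no abort occurs and property 2 holds.

Property 3 follows from (4), Lemma 4, and (3). For a pool, (3) gives $Y/q=\bar s(W)/q=O(|W|\Lambda/\mu')=O(\varepsilon\Lambda)$, so (4) gives property 4. All four properties can be checked, and we repeat the procedure until they hold. ∎

#### 4.1.4 Lifting a Slab to a Pipe Diagram

Call a joint *active* if it is a port, an outlet, or a *corner*, meaning that it has moves along both axes. Group together the moves of a skeleton that share an axis and are connected through joints. A group lies in one row or column and has at least two active joints. The interval spanned by these active joints is a *run*. The runs of a gate, joined at its corners, form a tree.

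Give each slab $h=\lceil(1+\alpha\varepsilon)\Lambda\rceil\le2\Lambda$ levels. The implied constants in the proofs of Lemmas 6 and 8 do not depend on $\alpha$.

**Lemma 6.** *The runs of a slab can be embedded disjointly and without kinks, with the following property. At tile $v$, the $x$-runs use only the lowest $h_x(v)$ levels of the hub and east link, and the $y$-runs use only the highest $h_y(v)$ levels of the hub and north link, where*

$$h_x(v)+h_y(v)\le\rho(v)/q+O(\varepsilon\Lambda)\le h-2.\tag{5}$$

*Proof.* Fix a row. Let $X_j$ be the set of its runs that meet the column interval $[jh,(j+1)h]$, with $X_{-1}=\emptyset$. For a tile $v$ in column $jh+t$, where $0\le t<h$, put $h_x(v)=|X_{j-1}\cup X_j|$. Define $h_y$ in the same way along columns.

A run counted in $h_x(v)$ either covers $v$ or ends at a joint in $[(j-1)h,(j+1)h]$. That interval is covered by five windows. Properties 2 and 3 of Lemma 5 thus give the first inequality in (5). The second follows from (3) when $\alpha$ is large.

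We now assign levels from west to east. For this purpose, treat every run of $X_j$ as spanning the whole interval $[jh,(j+1)h]$, and discard the unused portions afterward. Suppose inductively that the runs of $X_{j-1}$ reach column $jh$ on levels $1,\dots,|X_{j-1}|$. Give the next free levels to the runs of $X_j\setminus X_{j-1}$. The runs of $X_j$ now start on levels $z_1<z_2<\cdots\le|X_{j-1}\cup X_j|$.

In the hub of column $jh+t$, place the $r$-th run on level

$$z_r(t)=\max\{r,\ z_r-(t-r+1)^+\},\qquad0\le t\le h.$$

Then $z_r(0)=z_r$. Since $z_r\le h$, we also have $z_r(h)=r$, which continues the induction.

In the east link of that column, the run occupies levels $z_r(t)$ and $z_r(t+1)$, which differ by at most one. Consecutive runs are disjoint because

$$z_{r+1}(t+1)=\max\{r+1,\ z_{r+1}-(t-r+1)^+\}>z_r(t).$$

Each descent lies in a link between two $x$-pipes, so it is not a kink. Embed the $y$-runs in the same way, counting levels down from $h$. By (5), the two families do not meet. ∎

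We next connect the runs. A *star* is a ZX diagram with one phase-free central spider. Its legs are plain or Hadamard edges to phase-free spiders on data wires, and it may have one additional open leg.

**Lemma 7.** *Each gate's runs can be completed to any prescribed star on its qubits. For a rotation, the open leg leaves the top of the slab in the east link of the outlet. The resulting diagram is valid and uses additional cubes only in tiles that hold joints.*

*Proof.* Fix an active joint on tile $v$, and let $\gamma=h_x(v)+1$. By (5), the hub is free on levels $\gamma$ and $\gamma+1$. The north link is free up to level $\gamma+1$, and the east link is free from level $\gamma$ upward. No other joint lies on $v$.

Write $\mathsf H_z,\mathsf E_z,\mathsf N_z$ for the cubes of the hub, east link, and north link on level $z$. Let $z_x<\gamma$ and $z_y>\gamma+1$ be the hub levels of the joint's runs. Below, an arrow within one patch denotes a vertical segment.

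At a **corner**, add the path

$$\mathsf H_{z_x}\to\mathsf N_{z_x}\to\mathsf N_\gamma\to\mathsf H_\gamma\to\mathsf E_\gamma\to\mathsf E_{z_y}\to\mathsf H_{z_y}.$$

Its first vertical segment lies between $y$-pipes and its second between $x$-pipes, so it has no kink.

At an **outlet**, add $\mathsf H_{z_y}\to\mathsf E_{z_y}$ and continue upward out of the slab.

At a **port**, add $\mathsf H_{z_y}\to\mathsf E_{z_y}\to\mathsf E_{\gamma+1}$. Put a Hadamard on a vertical pipe of this path if the leg requires one. Then finish in one of four ways.

| Continuation from $\mathsf E_{\gamma+1}$ | Side of the data patch | Kinks on the leg |
|---|---|---|
| data | south | 1 |
| $\mathsf H_{\gamma+1}\to\mathsf H_\gamma\to\mathsf E_\gamma\to$ data | south | 0 |
| $\mathsf H_{\gamma+1}\to\mathsf H_\gamma\to\mathsf N_\gamma\to$ data | west | 1 |
| $\mathsf H_{\gamma+1}\to\mathsf N_{\gamma+1}\to$ data | west | 0 |

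Runs and corners contain no kinks, so all their horizontal pipes can be given one top color. Branching occurs only at hub cubes of runs, and these cubes have only horizontal pipes. By F2, the branch points all have the same spider type, which we may choose, and they fuse into the central spider. At each port, choose the side that gives the required spider on the data wire. Then choose the kink parity that makes the colors agree.

Every other ancilla cube has at most two pipes, and a data cube has at most one horizontal pipe. Thus no cube has pipes along three axes, and F1 applies. ∎

### 4.2 Runtime $T$ Gate Scheduling

#### 4.2.1 Harvesting

A tile *harvests* during a slab if it holds no joint and is not in row $0$ or $m-1$. In such a tile, let $z^*=h-h_y(v)$. Its north link is free on levels $1,\dots,z^*$, its hub on levels $h_x(v)+1,\dots,z^*$, and its east link on levels $h_x(v)+1,\dots,h$.

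The tile cultivates in all of these cubes except the three on level $z^*$, and it stops at its first success. A state made in the north link or the hub waits there and moves to the east link on level $z^*$. A successful tile therefore ends the slab with a state in its east link. Its total cultivation time available is

$$I(v)=3h-2\big(h_x(v)+h_y(v)\big)-3.$$

**Lemma 8.** *For sufficiently large $\alpha$, a given pool ends a given slab with fewer magic states than outlets with probability at most $N^{-3}$.*

*Proof.* By (5) and the second inequality in (3),

$$I(v)\ge\mu'\bar s(v)/q+(3\alpha-O(1))\,\varepsilon\Lambda.$$

Since $I(v)\le6\Lambda$ and $\mu'\ge\Lambda/\varepsilon$, a harvesting tile succeeds with probability at least

$$1-e^{-I(v)/\mu'}\ \ge\ \frac{I(v)-O(\varepsilon\Lambda)}{\mu'}\ \ge\ p(v):=\frac{\bar s(v)}q+\frac{2\alpha\varepsilon\Lambda}{\mu'}.$$

Here $p(v)=O(\Lambda/\mu')$, by (3) and $\alpha\varepsilon\le1$.

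A pool $W$ is covered by $O(|W|/\Lambda)$ windows, so it contains $O(\varepsilon|W|)$ joints. It also has $O(1+|W|/m)=O(\varepsilon|W|)$ tiles in the two excluded rows. Let $M$ be the sum of $p(v)$ over its harvesting tiles. Using $\varepsilon\mu'\le|W|=O(\varepsilon\mu')$, we obtain

$$M=O(\varepsilon\Lambda),\qquad M\ge\bar s(W)/q+(2\alpha-O(1))\,\varepsilon^2\Lambda.$$

By Lemma 5, the pool has at most $M-\alpha\varepsilon^2\Lambda$ outlets when $\alpha$ is large. Tiles succeed independently, so the lower-tail Chernoff bound limits the probability of a shortage to

$$\exp\Big(-\frac{(\alpha\varepsilon^2\Lambda)^2}{2M}\Big)=\exp\big(-\Omega(\alpha^2\varepsilon^3\Lambda)\big)\le N^{-3}.\qquad∎$$

#### 4.2.2 Injection

An injection phase follows each slab. When it begins, all outlet qubits and magic states sit in east links outside rows $0$ and $m-1$. The snake needs only hubs, north links, and east links in those two rows. Each pool thus has its own free bus, adjacent to all its outlets and states.

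The pools work in parallel, and each serves its outlets one at a time. For each outlet, it performs these steps:

1. Pick any unused state in the pool, rotating patches if necessary. Measure $Z\otimes Z$ between the state and the outlet along the bus, and then measure the state in $X$.
2. If an $S$ correction is needed, prepare a $Y$ eigenstate in the vacated link and repeat the two measurements with it.
3. Measure the outlet in $X$.

By F3, this takes $O(1)$ cycles per outlet and hence $O(\varepsilon\Lambda)$ cycles per phase. Unused states are discarded. If a pool runs short, each unserved outlet cultivates a state in its own hub while the rest of the machine waits.

### 4.3 Correctness

A controlled Pauli is a star with a $Z$ center. It has a plain leg to a $Z$ spider on the control, a plain leg to an $X$ spider on each $X$ target, and a Hadamard leg to a $Z$ spider on each $Z$ target.

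For a rotation about $P$, use an $X$ center with an open leg. It has a plain leg to a $Z$ spider for each $Z$ factor of $P$, and a Hadamard leg to an $X$ spider for each $X$ factor. With $\Pi_\pm=(1\pm P)/2$, this star is the isometry

$$|\psi\rangle\mapsto\Pi_+|\psi\rangle|0\rangle+\Pi_-|\psi\rangle|1\rangle.$$

By Lemma 7 and F1, a slab implements these maps on disjoint sets of qubits, up to Pauli operators that are known once the slab ends.

Step 1 of the injection applies $T$ or $T^\dagger$ to the outlet, up to a Pauli. The sign is determined by the outcome and the Pauli frame, and Step 2 corrects it. Step 3 then leaves $\Pi_++e^{\pm i\pi/4}\Pi_-\propto e^{\mp i\pi P/8}$, possibly multiplied by the known Pauli $P$.

Every outcome on which a correction depends is measured before that correction. This avoids the ordering errors that [8] found in several 3D compilers. Since the gates of a layer commute, their order across slabs is irrelevant, and the layer is correct on every measurement branch.

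## 5 Evaluation

Our evaluation is analytical. All comparisons use the same footprint and mapping, so a ratio of heights is also a ratio of bounding volumes.

### 5.1 Cultivation-aware Compilation

**Theorem 1.** *There is a constant $C$ with the following property. Let $0<\varepsilon\le1$, $N\ge 2$, and $C\varepsilon^{-4}\ln N\le\sqrt N$. For every layer and every $0<\mu\le N$, SlabRouter compiles in expected polynomial time. It produces a correct stationary schedule of expected height at most*

$$(1+\varepsilon)H^*+C\varepsilon^{-4}\ln N\ \le\ (1+\varepsilon)\,\mathrm{OPT}+C\varepsilon^{-4}\ln N.$$

*Proof.* The slabs and injection phases take

$$q\,\big(h+O(\varepsilon\Lambda)\big)\le(1+O(\varepsilon))(H_1+cB+\Lambda)=(1+O(\varepsilon))H^*+O(B)$$

cycles. There are $O(N)$ outlets. By Lemma 8, each is left unserved with probability at most $N^{-3}$, and it then causes an expected wait of $\mu+O(1)=O(N)$. Waiting thus adds $O(1)$ in expectation.

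Run the construction with $\varepsilon$ divided by a sufficiently large constant. The hypothesis then ensures $B\le m$, and the first bound follows. Lemma 1 gives the second. ∎

If $\mathrm{OPT}=\omega(\log N)$, letting $\varepsilon$ tend to zero slowly gives volume within $1+o(1)$ of the optimum. On such layers, no stationary compiler can improve on SlabRouter by a fixed percentage, even with exhaustive search.

### 5.2 Comparison with Free Magic

Let $\mathrm{OPT}_0$ be the optimal height when magic states are instantly available at every patch.

**Corollary 1.** *If also $\mu\le\varepsilon^{-4}\ln N$, then SlabRouter can achieve expected height $(1+\varepsilon)\mathrm{OPT}_0+C\varepsilon^{-4}\ln N$ while cultivating every state it uses.*

*Proof.* Program (1) with $\mu=0$ lower-bounds $\mathrm{OPT}_0$, by the projection argument of Lemma 1. Start the construction from its solution. Since $\mu\le B$, Case A applies, and that case uses only the constraints $\ell(a)\le H$. ∎

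This covers every fixed cultivation time once $N$ is large, and in particular all three settings of [4].

### 5.3 Whole Circuits

Summing Theorem 1 over layers compares SlabRouter with schedules that treat the layers separately. A general schedule may also overlap layers or store magic states for later use. For the following families, neither option helps at leading order.

**Corollary 2.** *Fix the mapping. As $N\to\infty$, SlabRouter's expected volume is within $1+o(1)$ of the optimum over all stationary schedules of the whole circuit, for any number of rounds $D$, in each of these cases:*

1. *Every round applies the same layer $L$, with $\mathrm{OPT}(L)=\omega(\log N)$, followed by arbitrary single-qubit Cliffords.*
2. *$N$ is even and $\mu=O(\log N)$. Every round applies CX gates on an independent uniformly random perfect matching, followed by $O(1)$ single-qubit Clifford+$T$ gates per qubit. Expectations include the choice of circuit.*

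*Proof.* For case 1, apply Lemma 1 to the whole circuit and average the weights of the $D$ copies of each gate. Every stationary schedule has expected height at least $DH^*(L)$. Theorem 1 implies that $H^*(L)=\omega(\log N)$ and, with F3, that each round takes $(1+o(1))H^*(L)$ cycles.

For case 2, consider (1) with one CX for every pair of qubits, with its weights summing to $1/(N-1)$ instead of 1. Call the optimum $\widetilde H$. Averaging the solution of Lemma 1 over circuits and rounds shows that the expected optimum is at least $D\widetilde H$. Weight $\Omega(N)$ crosses the column used in Section 3.1, so $\widetilde H=\Omega(\sqrt N)$.

Now route each pair of a random matching by its normalized weights in the solution for $\widetilde H$. A uniform pair puts weight at most 1 on a given patch, and at most $2\widetilde H/N$ in expectation. List the pairs in random order and split them into $O(1/\varepsilon)$ groups of at most $\varepsilon N$ pairs each. Given the earlier pairs of its own group, the next pair is uniform among at least $(1-2\varepsilon)N$ qubits. Its conditional mean therefore increases by a factor of at most $1+O(\varepsilon)$.

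Apply Lemma 2 to each group and patch. Except with probability $N^{-2}$, the layer satisfies

$$H^*\le(1+O(\varepsilon))\widetilde H+O(\varepsilon^{-2}\ln N).$$

It always satisfies $H^*=O(N)$. The single-qubit gates cost $O(\varepsilon^{-4}\ln N)$ per round, by F3 and Theorem 1, since a layer of $T$ gates has $H^*=O(1+\mu)$. Apply Theorem 1 to the CX layers and let $\varepsilon$ tend to zero slowly. ∎

### 5.4 Limitations

The constants are not optimized, and Theorem 1 requires $N$ far beyond the 4–150 qubits benchmarked in [4]. We do not claim smaller volumes on those benchmarks. The additive term also dominates on layers with $\mathrm{OPT}=O(\log N)$, where an existing router may be preferable.

OPT refers to a given list of gates on the sparse layout. Rewriting the circuit, moving data qubits, or changing the layout can lower it. Finally, like the evaluations in [4, 6], our analysis treats cultivation as memoryless.

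## 6 Related Work

*Lattice surgery compilers.* EDPC [12] achieves the optimal worst-case order $\Theta(\sqrt N)$ for a CX layer, and it selects the paths of each round with a greedy $O(\sqrt N)$-approximation. Hamada et al. [11, 15] formulate routing as 3D path packing and give the kink parity condition that we use. FlowRouter [4] is the closest work in scope, and we adopt its layout and its joint treatment of routing and cultivation. Patchwork [18] formulates parallel measurements as a multi-commodity Steiner routing problem. SpiderLS [19] and Shelob [8] lower volume through ZX rewriting and multi-qubit operations, and Wang et al. [7] do so by changing the layout during execution. These last three change the instance being routed, so their gains are complementary to ours.

*Routing with guarantees.* The closest theoretical result is Rabani's constant-factor approximation for the number of rounds of edge-disjoint paths on a mesh [20], made constructive by Kritchman [21]. It has no logarithmic additive term, so it remains stronger at very low congestion. It does not give leading constant 1, and it does not address trees, color constraints, or magic states. Rounding fractional routes is due to Raghavan and Thompson [22], and randomly shifted partitions are familiar from Arora's approximation schemes [23]. Berger et al. [24] obtain bounds that are optimal up to lower-order terms for multilayer routing in a single channel.

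*Magic state supply and scheduling.* PureMagic [6] introduced the policy of cultivating on every patch that is not routing. FLASQ [25] estimates cost by treating ancilla space as a fluid. Program (1) is a spatially resolved model of the same kind, and Theorem 1 shows that its value is both a lower bound and asymptotically attainable.

## 7 Conclusion

For a layer on the sparse layout, the optimal cost of routing and cultivation is determined by one linear program, up to a factor $1+\varepsilon$ and $O(\varepsilon^{-4}\log N)$ cycles. SlabRouter attains this bound in polynomial time. The main open problems are to reduce the additive term enough to matter at practical sizes, and to extend the guarantee to arbitrary circuits and movable qubits. Lemma 1 already holds at every size, so program (1) can be used now to bound how far a stationary schedule is from optimal.

## References

[1] D. Horsman, A. G. Fowler, S. Devitt, R. Van Meter. Surface code quantum computing by lattice surgery. *New J. Phys.* 14, 123011 (2012).

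[2] D. Litinski. A game of surface codes. *Quantum* 3, 128 (2019).

[3] C. Gidney, N. Shutty, C. Jones. Magic state cultivation: growing T states as cheap as CNOT gates. arXiv:2409.17595.

[4] R. Iacobacci, T. Hao, N. Patel, S. Niu. Flow-based lattice surgery optimization with runtime T gate scheduling. arXiv:2609.23756.

[5] Zhou et al. TopoLS: Lattice surgery compilation via topological program transformations (2026).

[6] S. Hofmeyr, M. Weiden, J. Kalloor, J. D. Kubiatowicz, C. Iancu. PureMagic: A dynamic scheduler for lattice surgery. arXiv:2512.06484.

[7] H. Wang, W.-H. Lin, Z. Chen, E. Z. Zhang, J. Cong. Demand-driven routing space for lattice-surgery compilation. arXiv:2610.30747.

[8] P. Raun, M. Ehatamm, R. Tao. Shelob: Optimized semantically correct lattice surgery compilation with ZX. arXiv:2612.29725.

[9] N. de Beaudrap, D. Horsman. The ZX calculus is a language for surface code lattice surgery. *Quantum* 4, 218 (2020).

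[10] D. B. Tan, M. Y. Niu, C. Gidney. A SAT scalpel for lattice surgery. *ISCA* (2024).

[11] K. Hamada, Y. Suzuki, Y. Tokunaga. Efficient and high-performance routing of lattice-surgery paths on three-dimensional lattice. arXiv:2401.15829.

[12] M. Beverland, V. Kliuchnikov, E. Schoute. Surface code compilation via edge-disjoint paths. *PRX Quantum* 3, 020342 (2022).

[13] C. Gidney. Inplace access to the surface code Y basis. *Quantum* 8, 1310 (2024).

[14] A. Molavi, A. Xu, S. Tannu, A. Albarghouthi. Dependency-aware compilation for surface code quantum architectures. *Proc. ACM Program. Lang.* 9, OOPSLA1 (2025).

[15] K. Hamada et al. Bounded-depth spacetime lattice surgery for resource-efficient fault-tolerant quantum computation. arXiv:2606.21192.

[16] S. E. Dreyfus, R. A. Wagner. The Steiner problem in graphs. *Networks* 1 (1971).

[17] M. Grötschel, L. Lovász, A. Schrijver. The ellipsoid method and its consequences in combinatorial optimization. *Combinatorica* 1 (1981).

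[18] C. Chamberland et al. Patchwork: automated lattice surgery and space-time partitioning for real-time decoding. arXiv:2610.22112.

[19] H. Kim et al. SpiderLS: Leveraging full ZX reduction for lattice surgery compilation. arXiv:2608.30228.

[20] Y. Rabani. Path coloring on the mesh. *FOCS* (1996).

[21] S. Kritchman. Path coloring on the mesh – constructive version. Technical report, Weizmann Institute (2010).

[22] P. Raghavan, C. D. Thompson. Randomized rounding. *Combinatorica* 7 (1987).

[23] S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM* 45 (1998).

[24] B. Berger, M. Brady, D. Brown, T. Leighton. Nearly optimal algorithms and bounds for multilayer channel routing. *J. ACM* 42 (1995).

[25] W. J. Huggins et al. The FLuid Allocation of Surface code Qubits (FLASQ) cost model for early fault-tolerant quantum algorithms (2025).
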